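\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Rt}{R\llbracket t\rrbracket}
\newcommand{\Rtx}{R\llbracket t\rrbracket[x]}
\newcommand{\Trop}{\mathcal{T}}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Comparing tropical varieties]{Comparing tropical varieties\\ over valued fields and power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

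\begin{abstract}
  We give a short proof of the theorem of Markwig and Ren that the tropical
  variety of an ideal $I\unlhd K[x]$ over a complete, discretely valued field
  is a slice of the tropical variety of its preimage $\pi^{-1}I\unlhd\Rtx$.
  The proof needs no formula relating the initial ideals of $I$ and
  $\pi^{-1}I$, and no knowledge of the kernel of $\pi$. It covers all ideals,
  all real weight vectors and all dense subrings $R$ of the ring of integers.
\end{abstract}

\maketitle

\section{Introduction}

A convenient way to compute a tropical variety over a valued field is to turn
the uniformizing parameter into an extra variable, so that the valuation
becomes part of the weight vector. Bogart, Jensen, Speyer, Sturmfels and Thomas
\cite{BJSST07} did this for coefficients in $\mathbb C(t)$. For other fields,
such as the $p$-adic numbers, Chan and Maclagan \cite{CM13} built the valuation
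into the theory of Gr\"obner bases instead. Markwig and Ren then showed that
the extra variable works over every complete, discretely valued field $K$: if
$\pi:\Rt\to\OK$ presents the ring of integers over a dense subring $R$, then
$\Trop_\nu(I)$ is the slice of $\Trop(\pi^{-1}I)$ in which $t$ has weight $-1$
\cite[Theorem~2.12]{MR16}, see also \cite[Section~1.2]{Ren15} and \cite{MR20}.

The proof in \cite{MR16} has two stages. The first shows that
$\initial_{\nu,w}(I)$ arises from $\initial_{(-1,w)}(\pi^{-1}I)$ by setting
$t=1$ and passing to the residue field. It uses $\ker\pi=\langle p-t\rangle$
and examines all preimages of a term in three cases. The second stage undoes
this specialization. It turns an element $x^\alpha+(t-1)r+ps$ into a monomial
by an iteration over the homogeneous parts of $r$, again in three cases. Our
numbering and our comparison refer to the preprint \cite{MR16}; we have not
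compared the proofs in \cite{Ren15,MR20} with it.

In Section~\ref{sec:congruences}, we prove the theorem without either stage.
We never set $t=1$, so there is nothing to undo. A monomial lies in an initial
ideal exactly if it is congruent, modulo the ideal, to an element of smaller
weighted degree, and such congruences pass back and forth along $\pi$ once
denominators are cleared. As they persist under small changes of the weight,
they also take care of the closure in the definition of $\Trop(\pi^{-1}I)$,
which the proof in \cite{MR16} does not discuss. In Section~\ref{sec:initial},
which is not needed for the theorem, we recover the formula of the first stage.

The congruence criterion is not new. It is a form of the familiar fact that a
monomial in an initial ideal has a \emph{witness}, an element of the ideal
whose initial form it is, see \cite[Algorithm~4.7]{BJSST07} and
\cite[Sections~2.4 and~2.6]{MS15}. Markwig and Ren themselves use witnesses to
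compare two ideals inside $\Rtx$ \cite[Proposition~5.6]{MR16}. Our contribution
is to observe that this fact, applied on both sides of $\pi$, already gives
their main theorem. We include its proof, so that no result from the literature
is used.

\section{Tracing tropical varieties through congruences}\label{sec:congruences}

In this section, we prove the theorem. After recalling the setting of
\cite{MR16}, we record how weighted degrees behave under $\pi$ and how they
detect monomials in initial ideals. The theorem is then a chain of four
equivalences.

\begin{convention}\label{con:setting}
  Let $K$ be a field which is complete with respect to a non-trivial discrete
  valuation $\nu$, with ring of integers $\OK$, residue field $\mathfrak K$ and
  uniformizing parameter $p$. As usual, $\nu(p)=1$. Let $R\leq\OK$ be a dense
  subring. The $R$-algebra homomorphism
  \[ \pi:\Rt\longrightarrow\OK,\qquad
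     \textstyle\sum_\beta c_\beta t^\beta\longmapsto\sum_\beta c_\beta p^\beta, \]
  is surjective: density gives $\OK=R+p\OK$, and applying this repeatedly
  expands any element of $\OK$ as a series in $p$. We write
  $x=(x_1,\ldots,x_n)$ and extend $\pi$ coefficientwise to
  $\pi:\Rtx\to\OK[x]\subseteq K[x]$. Monomials always have coefficient $1$.
\end{convention}

\begin{definition}[tropical varieties over $K$]
  Let $w\in\RR^n$. The \emph{degree} and the \emph{initial form} of
  $0\neq f=\sum_\alpha c_\alpha x^\alpha\in K[x]$ are
  \[ \deg_{\nu,w}(f):=\max_{c_\alpha\neq0}\big(w\cdot\alpha-\nu(c_\alpha)\big),\qquad
     \initial_{\nu,w}(f):=\sum\overline{c_\alpha p^{-\nu(c_\alpha)}}\,x^\alpha\in\mathfrak K[x], \]
  where the sum runs over the $\alpha$ attaining the maximum. The initial forms
  of the elements of $I\subseteq K[x]$ generate its \emph{initial ideal}
  $\initial_{\nu,w}(I)\unlhd\mathfrak K[x]$, and its \emph{tropical variety} is
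  \[ \Trop_\nu(I):=\{w\in\RR^n\mid\initial_{\nu,w}(I)\text{ contains no monomial}\}. \]
\end{definition}

\begin{definition}[tropical varieties over $\Rt$]\label{def:powerSeries}
  Let $v\in\RR_{<0}\times\RR^n$. The \emph{degree} and the \emph{initial form}
  of $0\neq g=\sum_{\beta,\alpha}c_{\beta,\alpha}t^\beta x^\alpha\in\Rtx$ are
  \[ \deg_v(g):=\max_{c_{\beta,\alpha}\neq0}v\cdot(\beta,\alpha),\qquad
     \initial_v(g):=\sum c_{\beta,\alpha}t^\beta x^\alpha\in R[t,x], \]
  where the sum runs over the $(\beta,\alpha)$ attaining the maximum. The
  initial forms of the elements of $J\unlhd\Rtx$ generate its \emph{initial
  ideal} $\initial_v(J)\unlhd R[t,x]$, and its \emph{tropical variety}
  $\Trop(J)$ is the closure in $\RR^{1+n}$ of
  \[ \Trop^\circ(J):=\{v\in\RR_{<0}\times\RR^n\mid\initial_v(J)\text{ contains no monomial}\}. \]
\end{definition}

In both rings, $0$ has degree $-\infty$ and initial form $0$. Once $w\in\RR^n$
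is fixed, we simply write $\deg$ and $\initial$, the omitted index being
$\nu,w$ on $K[x]$ and $(-1,w)$ on $\Rtx$. For $d\in\RR$ and $S$ one of $K[x]$,
$\OK[x]$, $\Rtx$, we set
\[ S_{<d}:=\{h\in S\mid\deg(h)<d\}. \]

\begin{lemma}[degrees under $\pi$]\label{lem:degrees}
  Fix $w\in\RR^n$. The map $\pi$ does not raise degrees, and every element of
  $\OK[x]$ has a preimage of the same degree. In particular,
  \[ \pi\big(\Rtx_{<d}\big)=\OK[x]_{<d}\quad\text{for all }d\in\RR. \]
\end{lemma}
\begin{proof}
  As $\pi$ is surjective, $\pi(t^k\Rt)=p^k\OK$ for all $k\in\NN$. Hence
  $\nu(\pi(c))\geq\ord_t(c)$ for $c\in\Rt$, and every element of $\OK$ has a
  preimage $c$ for which equality holds. Since
  $\deg(cx^\alpha)=w\cdot\alpha-\ord_t(c)$, it suffices to apply this to the
  coefficient of each $x^\alpha$.
\end{proof}

\begin{lemma}[monomials in initial ideals]\label{lem:monomials}
  Fix $w\in\RR^n$ and let $S$ be $K[x]$ or $\Rtx$. For any ideal $J\unlhd S$
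  and any monomial $m\in S$ of degree $d$, we have:
  \[ m\in\initial(J)\quad\Longleftrightarrow\quad m\in J+S_{<d}. \]
\end{lemma}
\begin{proof}
  \begin{description}[leftmargin=0.5em,font=\normalfont]
  \item[$\Leftarrow$]
    If $m-h\in J$ and $\deg(h)<d$, then $m=\initial(m-h)\in\initial(J)$.
  \item[$\Rightarrow$]
    Write $m=\sum_i s_i\initial(f_i)$ with non-zero terms $s_i$ and non-zero
    $f_i\in J$. Multiplying $f_i$ by $s_i$, or by a lift of $s_i$ to a term of
    $\OK[x]$ if $S=K[x]$, we may assume that
    \[ m=\textstyle\sum_i\initial(f_i). \]
    We may further assume that all $f_i$ have degree $d$. In $\Rtx$, each
    monomial of $\initial(f_i)$ has degree $\deg(f_i)$, so the equation remains
    true if we drop all $f_i$ with $\deg(f_i)\neq d$. In $K[x]$, each monomial
    of $\initial(f_i)$ has degree in $\deg(f_i)+\ZZ$, so we may drop all $f_i$
    with $\deg(f_i)\notin d+\ZZ$. We multiply the others by $p^{\deg(f_i)-d}$,
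    which leaves their initial forms unchanged.

    Now $h:=m-\sum_if_i$ has degree at most $d$, and its terms of degree $d$
    cancel. In $\Rtx$, this is the displayed equation. In $K[x]$, a term
    $cx^\gamma$ of $h$ can only have degree $d$ if $e:=w\cdot\gamma-d$ is an
    integer. In that case $\overline{cp^{-e}}$ is the coefficient of $x^\gamma$
    in $m-\sum_i\initial(f_i)=0$, so that $\nu(c)>e$. Thus
    $m=\sum_if_i+h\in J+S_{<d}$. \qedhere
  \end{description}
\end{proof}

\begin{theorem}[Markwig--Ren]\label{thm:main}
  For every ideal $I\unlhd K[x]$, the map $(-1,w)\mapsto w$ is a bijection
  \[ \Trop(\pi^{-1}I)\cap\big(\{-1\}\times\RR^n\big)
     \overset{\sim}{\longrightarrow}\Trop_\nu(I). \]
\end{theorem}
\begin{proof}
  For $w\in\RR^n$, $\alpha\in\NN^n$ and $d:=w\cdot\alpha$, we have
  \begin{alignat*}{2}
    x^\alpha\in\initial_{\nu,w}(I)
    &\iff x^\alpha\in I+K[x]_{<d}\\
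    &\iff p^\beta x^\alpha\in I+\OK[x]_{<d-\beta}
      &\quad&\text{for some }\beta\in\NN\\
    &\iff t^\beta x^\alpha\in\pi^{-1}I+\Rtx_{<d-\beta}
      &&\text{for some }\beta\in\NN\\
    &\iff t^\beta x^\alpha\in\initial_{(-1,w)}(\pi^{-1}I)
      &&\text{for some }\beta\in\NN.
  \end{alignat*}
  The first and the last equivalence are Lemma~\ref{lem:monomials}. The second
  clears denominators, as multiplication by $p^\beta$ maps $I$ onto itself and
  lowers degrees by $\beta$. The third is Lemma~\ref{lem:degrees}. Hence
  $w\in\Trop_\nu(I)$ if and only if $(-1,w)\in\Trop^\circ(\pi^{-1}I)$.

  It remains to see that taking the closure adds no point to the slice. For a
  fixed $h\in K[x]$ with $x^\alpha-h\in I$, the condition
  $\deg_{\nu,w}(h)<w\cdot\alpha$ is open in $w$, so $\Trop_\nu(I)$ is closed by
  the first equivalence. Since $\initial_v$ is unchanged by positive scaling of
  $v$, the set $\Trop^\circ(\pi^{-1}I)$ is the preimage of $\Trop_\nu(I)$ under
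  the continuous map $(-\lambda,w)\mapsto w/\lambda$. It is therefore closed in
  $\RR_{<0}\times\RR^n$.
\end{proof}

\begin{example}[$2$-adic numbers]
  Take $I=\langle 2x+1\rangle\unlhd\QQ_2[x]$ with $n=1$, $R=\ZZ$ and $p=2$, and
  let $w>1$. The three congruences in the chain are
  \[ x\equiv-\tfrac12\pmod I,\qquad 2x\equiv-1\pmod I,\qquad
     tx\equiv-1\pmod{\pi^{-1}I}. \]
  In each of them, the degree drops by $w-1$ from left to right. The first
  shows $x\in\initial_{\nu,w}(I)$, and the last shows
  $tx\in\initial_{(-1,w)}(\pi^{-1}I)$.
\end{example}

\begin{remark}[assumptions on $R$]
  In \cite[Convention~2.1]{MR16}, the ring $R$ is noetherian and
  $\ker\pi=\langle p-t\rangle$. We have used neither property, and the second
  does not follow from the first. Indeed, the constant terms of the series in
  $\ker\pi$ form the ideal $R\cap p\OK$, so $\ker\pi$ can only be principal if
  this ideal is. This fails if $\OK$ is the completion of $R=\ZZ[\sqrt{-5}]$ at
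  $\langle2,1+\sqrt{-5}\rangle$, a ring listed in \cite[Example~2.3]{MR16}.
  Theorem~\ref{thm:main} applies to it all the same, say with $p=1+\sqrt{-5}$.
\end{remark}

\section{Recovering the initial ideals}\label{sec:initial}

The formula \cite[Proposition~2.8, Corollary~2.9]{MR16}, which we have
bypassed, is of independent use, as it relates the Gr\"obner complex of a
homogeneous ideal $I$ to the Gr\"obner fan of $\pi^{-1}I$. We close by deriving
it from Lemma~\ref{lem:degrees}, again without reference to $\ker\pi$. Let
$\varphi:R[t,x]\to\mathfrak K[x]$ be the homomorphism which sets $t=1$ and
reduces the coefficients. It is surjective because $R$ is dense.

\begin{proposition}[Markwig--Ren]
  Let $I$ be an ideal of $K[x]$ or of $\OK[x]$, and let $w\in\RR^n$. Then
  \[ \varphi\big(\initial_{(-1,w)}(\pi^{-1}I)\big)=\initial_{\nu,w}(I). \]
\end{proposition}
\begin{proof}
  Let $0\neq g\in\Rtx$ have degree $d$, so that
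  $\initial(g)=\sum_\alpha c_\alpha t^{w\cdot\alpha-d}x^\alpha$ with
  $c_\alpha\in R$. By Lemma~\ref{lem:degrees}, $\pi(g)$ differs from
  $\sum_\alpha c_\alpha p^{w\cdot\alpha-d}x^\alpha$ by an element of
  $\OK[x]_{<d}$. A term of this sum has degree $d$ if
  $\overline{c_\alpha}\neq0$, and smaller degree otherwise. Hence
  \[ \varphi(\initial(g))=
     \begin{cases}
       \initial(\pi(g)) & \text{if }\deg(\pi(g))=d,\\
       0 & \text{if }\deg(\pi(g))<d.
     \end{cases} \]
  Taking $g\in\pi^{-1}I$ gives the inclusion $\subseteq$. Conversely, let
  $0\neq f\in I$. Multiplying by a power of $p$, we may assume $f\in\OK[x]$
  without changing $\initial(f)$. Then $f$ has a preimage $g$ of the same
  degree, and $\initial(f)=\varphi(\initial(g))$. As $\varphi$ is surjective,
  it maps ideals to ideals, and the inclusion $\supseteq$ follows.
\end{proof}

\end{document}
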